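\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.25in]{geometry}
\usepackage[breaklinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{utheorem}{Theorem}
\renewcommand{\theutheorem}{\Alph{utheorem}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bone}{\mathbf{1}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\rd}{\,\mathrm{d}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
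\DeclareMathOperator{\dist}{dist}
\newcommand{\step}[2]{\medskip\noindent\textit{Step #1: #2}\par\smallskip}

\begin{document}

\title[Entrywise transforms of Lorentzian matrices]{Entrywise transforms of
Lorentzian matrices\\ in fixed dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
For each fixed $n \geq 4$, we classify the functions which act entrywise to
preserve $n \times n$ matrices with entries greater than one and exactly one
positive eigenvalue. No regularity is assumed. A function is a preserver
precisely when it passes a test on rank-one Hankel matrices and obeys a growth
law which does not depend on~$n$. For smooth functions, the test concerns the
inertia of a single Hankel matrix of derivatives. With other growth laws, the
theorem holds for complex hyperbolic space and, when $n \geq 6$, for
quaternionic hyperbolic space. We then find the dimension-free transforms with
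any prescribed number of positive eigenvalues, and end with transforms of
complex Hermitian matrices. These results address three problems posed by
Belton, Guillot, Khare and Putinar.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

Distance geometry turns questions about points into questions about
eigenvalues. A table of angles comes from a sphere when its cosines form a
positive semidefinite matrix. A table of distances comes from hyperbolic space
when its hyperbolic cosines form a matrix with a single positive eigenvalue.
Schoenberg \cite{Schoenberg} found all the continuous functions which can be
applied to the entries of matrices of the first kind, of every size, without
leaving the class: they are given by power series with non-negative
coefficients. His theorem has two natural sequels, since one may fix the size
of the matrices or change their inertia. This article is about doing both at
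once.

Fixing the size has proved to be the harder step. The question goes back to
P\'olya and Szeg\H{o}. Loewner and Horn \cite{Horn} found necessary conditions,
FitzGerald and Horn \cite{FH} settled the case of power functions, and sharp
results for polynomials and sums of powers were obtained in
\cite{BGKP-fixed, KT}. For general functions, the positive semidefinite problem
stayed open in every size $n \geq 3$ until the recent finite-order
characterization of Bouthat and Guillot \cite{BG}.

The change of inertia was taken up by Belton, Guillot, Khare and Putinar, for
matrices of unbounded size. In \cite{BGKP-neg} they showed that, on an interval
$(-\rho,\rho)$ or $(0,\rho)$, only affine maps send matrices with $k \geq 1$
negative eigenvalues to matrices with boundedly many. Their motivation included
the embedding of data in hyperbolic space, and for that geometry they later
found a much larger class. We write $f[A] := ( f(a_{ij}) )$, and recall that a
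\emph{Lorentz--Gram matrix} is a symmetric matrix with unit diagonal, entries
in $[1,\infty)$ and exactly one positive eigenvalue.

\begin{theorem}[\cite{BGKP-lob}]\label{Tlob}
Let $f : [1,\infty) \to [1,\infty)$ be such that $f(1) = 1$. The following are
equivalent.
\begin{enumerate}
\item The transform $f[-]$ preserves Lorentz--Gram matrices of all sizes.
\item There are constants $\alpha \in [0,1]$ and $\beta$, $\gamma \geq 0$, and
a non-negative measure $\nu$, such that
\[
f(x) = 1 + \gamma + \beta \, \frac{x^\alpha - 1}{\alpha} +
\int_{(0,\infty)} (1 - x^{-s}) \rd\nu(s) \qquad \text{for all } x > 1.
\]
The fraction is read as $\log x$ if $\alpha = 0$, and
$\beta \geq \alpha \bigl( 1 + \gamma + \nu( (0,\infty) ) \bigr)$ if
$\alpha > 0$.
\end{enumerate}
\end{theorem}

This includes the powers $x^\alpha$ of Monod and Py \cite{MP}, which also occur
in the theory of Lorentzian polynomials \cite{BH}. Three problems are left open
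in \cite[Section~8]{BGKP-lob}.
\begin{itemize}
\item Which transforms are preservers when the size of the matrices is fixed?
\item What happens for the other symmetric spaces of rank one?
\item What happens when several positive eigenvalues are allowed?
\end{itemize}
Theorem~\ref{TA} below treats the first two problems together.
Theorems~\ref{TB}, \ref{Thigher} and~\ref{TC} concern the last two. The cases
which remain are listed in Remark~\ref{Rscope}.

\subsection{Preservers in fixed dimension}

Throughout, $I := (1,\infty)$, the symbol $\F$ denotes $\R$, $\C$ or the
quaternions $\HH$, and $d := \dim_\R \F$. A real symmetric matrix is
\emph{Lorentzian} if it has positive entries and exactly one positive
eigenvalue.

\begin{definition}
Let $\cL_n(\F)$ be the set of $n \times n$ Hermitian matrices over $\F$ which
have exactly one positive eigenvalue and all diagonal entries in $I$. For such
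a matrix, let $|A| := ( |a_{ij}| )$.
\end{definition}

The matrices $|A|$ are those of the form
$\bigl( r_i r_j \cosh \dist(x_i,x_j) \bigr)$, where $r_i \in I$ and the points
$x_i$ lie in hyperbolic space over $\F$. In particular, their entries lie
in~$I$. When $\F = \R$, conjugation by a diagonal matrix of signs turns $A$
into $|A|$, so we are simply considering Lorentzian matrices with entries
in~$I$. The diagonal is free, as it is in the problem of P\'olya and Szeg\H{o}.
For matrices of unbounded size, freeing the diagonal does not change the
preservers \cite{BGKP-lob}.

\begin{definition}
A function $f : I \to (0,\infty)$ is \emph{$\F$-tempered} if it behaves as
follows when $x \to \infty$.
\begin{itemize}
\item For $\F = \HH$: $f(x) = c + O(x^{-2})$ for some $c > 0$.
\item For $\F = \C$: $\log f(x) = o(\log x)$.
\item For $\F = \R$: either $\log f(x) = o(\log x)$, or
$f(x) = c x^\alpha + O(1)$ for some $c > 0$ and $\alpha \in (0,1]$.
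\end{itemize}
\end{definition}

Our main result is the following.

\begin{utheorem}\label{TA}
Let $n \geq 4$, with $n \geq 6$ if $\F = \HH$. For any function
$f : I \to (0,\infty)$, the following are equivalent.
\begin{enumerate}
\item The matrix $f[\,|A|\,]$ is Lorentzian for every $A \in \cL_n(\F)$.
\item The matrix $f[\,|A|\,]$ is Lorentzian for every $A \in \cL_n(\F)$ of rank
at most two.
\item The function $f$ is $\F$-tempered and the Hankel matrix
$\bigl( f( x r^{i+j} ) \bigr)_{i,j=0}^{n-1}$ is Lorentzian for all $x$,
$r \in I$.
\end{enumerate}
If $f$ is of class $C^{2n-2}$, these are also equivalent to the next statement.
\begin{enumerate}
\setcounter{enumi}{3}
\item The function $f$ is $\F$-tempered and, for every $x \in I$, the matrix
\[
H_n(x) := \Bigl( \bigl( x \tfrac{\mathrm{d}}{\mathrm{d}x} \bigr)^{i+j} f(x)
\Bigr)_{i,j=0}^{n-1}
\]
has exactly one positive eigenvalue.
\end{enumerate}
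\end{utheorem}

Thus size and geometry separate completely. The size enters only through the
Hankel condition, and the field only through the growth at infinity. By (2),
the answer is the same for hyperbolic spaces over $\F$ of every dimension.
Neither half of (3) can be dropped: for instance, $x^{1/2} (1 + \log x)$ passes
the Hankel test for every~$n$, but is not $\R$-tempered.

The closest earlier result is that of Bouthat and Guillot \cite{BG}; Hankel
matrices of derivatives appear also in the work of Xie \cite{Xie}. We use
neither in our proofs. One difference from the positive semidefinite setting is
that Lorentzian matrices do not form a convex set, so we cannot begin by
smoothing a preserver. A second is the growth law, which rules out every
correction to $c x^\alpha$ that is unbounded.

Condition (4) is easy to apply. Here is a counterpart to the sharp coefficient
bounds of \cite{BGKP-fixed, KT}.

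\begin{corollary}\label{Cthreshold}
Let $n \geq 4$, let $\lambda_0 > \lambda_1 > \cdots > \lambda_n$ be such that
$\lambda_0 \in [0,1]$ and $\lambda_1 \leq 0$, and set
$w_j := \prod_{i \neq j} (\lambda_j - \lambda_i)^{-2}$. Suppose
\[
f(x) = c_0 x^{\lambda_0} - \sum_{j=1}^{n-1} c_j x^{\lambda_j} +
c_n x^{\lambda_n} \qquad (c_0, \ldots, c_n > 0)
\]
is positive on $I$. Then $f[-]$ preserves $n \times n$ Lorentzian matrices with
entries in $I$ if and only if
\[
\sum_{j=1}^{n-1} \frac{w_j}{c_j x^{\lambda_j}} \leq
\frac{w_0}{c_0 x^{\lambda_0}} + \frac{w_n}{c_n x^{\lambda_n}}
\qquad \text{for all } x \in I.
\]
It is never a preserver in size $n + 1$.
\end{corollary}

The inequality holds when $c_n$ is small, so the class of preservers shrinks
strictly with each increase in size. In contrast, the class collapses at once
if the entries may approach zero.

\begin{corollary}\label{Chalf}
Let $n \geq 4$. A function $f : (0,\infty) \to (0,\infty)$ preserves all
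$n \times n$ Lorentzian matrices if and only if $f(x) \equiv c x^\alpha$, where
$c > 0$ and $\alpha \in [0,1]$.
\end{corollary}

\subsection{Several positive eigenvalues}

We next let the size be arbitrary and relax the condition on the image. The
result separates finitely many growing powers from a L\'evy--Khintchine part.

\begin{utheorem}\label{TB}
Let $l$ be a non-negative integer. For any function $f : I \to \R$, the
following are equivalent.
\begin{enumerate}
\item The matrix $f[\,|A|\,]$ has at most $l$ positive eigenvalues, for all
$n \geq 1$ and $A \in \cL_n(\F)$.
\item We can write $f(x) = \sum_{i=1}^r b_i x^{\alpha_i} + f_0(x)$, where
\begin{enumerate}
\item the coefficients $b_i$ are positive, the exponents $\alpha_i \in (0,1]$
are distinct, and $r = 0$ unless $\F = \R$,
\item $f_0'(x) = \int x^{-\sigma} \rd\mu(\sigma)$ on $I$, for a non-negative
measure $\mu$ on $[ \max\{1, d-1\}, \infty )$, and
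\item $r + \bone_{f_0(\infty) > 0} \leq l$, where
$f_0(\infty) := \lim_{x \to \infty} f_0(x) \in (-\infty,\infty]$.
\end{enumerate}
\end{enumerate}
\end{utheorem}

This gives the corresponding statement on the symmetric spaces themselves.
Recall that a kernel has \emph{at most $l$ positive squares} if each of its
finite Gram matrices has at most $l$ positive eigenvalues.

\begin{corollary}\label{Cspace}
Let $f : [1,\infty) \to \R$. The kernel $f( \cosh \dist(x,y) )$ on
infinite-dimensional hyperbolic space over $\F$ has at most $l$ positive
squares if and only if $f|_I$ satisfies Theorem~\textup{\ref{TB}(2)} and
$f(1) \leq f(x)$ for all $x \in I$.
\end{corollary}

Taking $\F = \R$ and $l = 1$ recovers Theorem~\ref{Tlob}, by a proof which does
not use Krein's screw lines. The case $l = 0$ is the classical description of
isotropic positive definite kernels, up to sign. For this, for conditionally
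negative kernels, and for the gap in the quaternionic case, see Faraut and
Harzallah \cite{FarautHarzallah} and Olshanski \cite{Olshanski}.

As soon as the input may have two positive eigenvalues, the rigidity found in
\cite{BGKP-neg} returns, and one size is enough to force it.

\begin{theorem}\label{Thigher}
Let $k \geq 2$, $l \geq 1$ and $n \geq \max\{ 2l + 4, k + 1 \}$. For any
$f : I \to \R$, the following are equivalent.
\begin{enumerate}
\item The transform $f[-]$ sends symmetric $n \times n$ matrices with entries
in $I$ and at most $k$ positive eigenvalues to matrices with at most $l$
positive eigenvalues.
\item Either $f$ is constant, or $f(x) \equiv c_0 + c_1 x$ with $c_1 > 0$ and
$k + \bone_{c_0 > 0} \leq l$.
\end{enumerate}
\end{theorem}

Finally, over $\C$ we allow the transform to depend on the arguments of the
entries.

\begin{utheorem}\label{TC}
Let $l$ be a non-negative integer. For any
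$f : \{ z \in \C : |z| > 1 \} \to \C$, the following are equivalent.
\begin{enumerate}
\item The matrix $f[A]$ is Hermitian and has at most $l$ positive eigenvalues,
for all $n \geq 1$ and $A \in \cL_n(\C)$.
\item There is an absolutely convergent representation
\[
f(z) = b_1 z + b_{-1} \overline{z} + f_0(|z|) -
\sum_{m \in \Z \setminus \{0\}} \Bigl( \frac{z}{|z|} \Bigr)^m
\int_{[|m|,\infty)} |z|^{-\tau} \rd\rho_m(\tau),
\]
where the constants $b_{\pm 1}$ and the measures $\rho_m$ are non-negative, the
real function $f_0$ is as in Theorem~\textup{\ref{TB}(2)(b)} with $d = 2$, and
\[
\bone_{b_1 > 0} + \bone_{b_{-1} > 0} + \bone_{f_0(\infty) > 0} \leq l.
\]
\end{enumerate}
\end{utheorem}

Monod's fractional powers of complex hyperbolic kernels \cite{Monod} require a
choice of logarithm, which is why they are absent here.

\begin{remark}\label{Rscope}
The implication $(3) \implies (1)$ of Theorem~\ref{TA} holds for every
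$n \geq 3$. The converse fails for $\F = \R$ and $n = 3$
(Remark~\ref{Rthree}), and we do not classify the preservers below the stated
sizes. Nor do we treat the octonionic plane, or quaternionic transforms which
depend on more than the modulus.

We also do not classify the preservers of fixed size with the diagonal held
equal to one. These have no regularity at all. Indeed, if $f(1) = 1$ and $f$
takes arbitrary values in $[2, 2 + 1/n]$ on $I$, then the Lorentz--Gram matrix
of $n$ distinct points is sent to a rank-one matrix plus a negative definite
one.
\end{remark}

\subsection{Organization of the paper}

Section~\ref{Shankel} contains the result on Hankel matrices which drives the
proof of Theorem~\ref{TA}. In Section~\ref{Scompare} we compare the transform
of a general matrix with that of a rank-one matrix. These are combined in
Section~\ref{Sfixed} to prove Theorem~\ref{TA} and its corollaries.
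Sections~\ref{Sindex} and~\ref{Scomplex} deal with several positive eigenvalues
and with complex-valued transforms.

\subsection{Notation}

We write $J_n$ for the $n \times n$ matrix of ones, $\circ$ for the Schur
product, and $\preceq$ for the Loewner order. The space of real polynomials in
$z$ of degree at most $m$ is $\cP_m$. The quantity $\bone_P$ is $1$ if $P$
holds and $0$ if not. A sequence or function is \emph{subexponential} if it is
$O(e^{\epsilon s})$ as $s \to \infty$, for every $\epsilon > 0$.

Given $f$ on $I$, we always let $g(s) := f(e^s)$ for $s > 0$. When $f$ is
continuous, we set
\[
g_\delta(s) := \int g(s + t) \eta_\delta(t) \rd t \qquad \text{and} \qquad
f_\delta(x) := g_\delta(\log x),
\]
where $\eta_\delta$ is a smooth probability density supported in $(0,\delta)$.

Repeating a row and the corresponding column does not change the number of
positive or negative eigenvalues. Hence a hypothesis in size $n$ implies the
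same hypothesis in smaller sizes. We also use that a monotone or somewhere
locally bounded midpoint-concave function on an open interval is concave.

\section{Hankel matrices with one positive eigenvalue}\label{Shankel}

The aim of this section is to pass from a Lorentzian condition of size $n$ on a
sequence to a positivity condition of size $n - 1$ on its differences. It is
essential to lose only one in the size. There are three ingredients:
\begin{itemize}
\item[(a)] Fekete's lemma, which gives access to non-principal minors;
\item[(b)] a column placed at infinity, which costs no extra row;
\item[(c)] the interlacing of zeros under a Christoffel transform, an idea from
the classical theory of Gaussian quadrature.
\end{itemize}

\begin{lemma}[{Fekete; see \cite[Chapter~2, Section~3]{Karlin}}]\label{Lfekete}
Let $\epsilon_1, \ldots, \epsilon_n \in \{ \pm 1 \}$. Suppose that, for each
$m \leq n$, every $m \times m$ minor of a real matrix formed from consecutive
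rows and consecutive columns is non-zero with sign $\epsilon_m$. Then the same
is true of every $m \times m$ minor, for each $m \leq n$.
\end{lemma}

The \emph{$m$-windows} of a real sequence $a = (a_k)_{k \geq 0}$ are the
matrices $(a_{k+i+j})_{i,j=0}^{m-1}$, where $k \geq 0$. If $L$ is the linear
functional such that $L(z^k) = a_k$, then the $k$th window is the matrix of the
form $p \mapsto L(z^k p^2)$ on $\cP_{m-1}$. We let
$b_k := \int_0^1 t^k \rd t$; all windows of this sequence are positive
definite.

\begin{lemma}\label{Lwindows}
Suppose the $m$-windows of $a$ are positive semidefinite.
\begin{enumerate}
\item The matrix $(a_{k_i + k_j})_{i,j=1}^m$ is positive semidefinite for all
$k_1, \ldots, k_m \geq 0$.
\item If $m \geq 2$ and $a$ is subexponential, then the $(m-1)$-windows of
$(a_k - a_{k+1})_{k \geq 0}$ are positive semidefinite.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), apply Lemma~\ref{Lfekete} to the Hankel matrix of $a + \epsilon b$ and
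let $\epsilon \to 0^+$.

For (2), let $p \in \cP_{m-2}$ and $\phi_k := L(z^k p^2) \geq 0$. Both $p$ and
$z p$ lie in $\cP_{m-1}$, so $\phi_{k+1}^2 \leq \phi_k \phi_{k+2}$ by the
Cauchy--Schwarz inequality. If $\phi_{k+1} > \phi_k$ for some $k$, then
$\phi_k > 0$ and $\phi$ grows at least geometrically from there on. This is
impossible, so $L(z^k (1 - z) p^2) \geq 0$.
\end{proof}

A function $\gamma : (0,\infty) \to \R$ is \emph{positive of order $m$} if
$( \gamma(s_i + s_j) )_{i,j=1}^m \succeq 0$ for all $s_1, \ldots, s_m > 0$.
This property is unchanged if $\gamma$ is multiplied by an exponential.

\begin{corollary}\label{Cderiv}
If $\gamma$ is continuously differentiable, subexponential and positive of
order $m \geq 2$, then $-\gamma'$ is positive of order $m - 1$.
\end{corollary}

\begin{proof}
Let $s_1, \ldots, s_{m-1}$ and $h$ be positive. Set $s := 2 \min_i s_i$ and
$k_i := \lfloor (s_i - s/2) / h \rfloor$. Lemma~\ref{Lwindows}, used with
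$a_k = \gamma(s + k h)$, shows that
$( a_{k_i + k_j} - a_{k_i + k_j + 1} )_{i,j=1}^{m-1} \succeq 0$. Now divide by
$h$ and let $h \to 0^+$.
\end{proof}

\begin{proposition}\label{Pkey}
Let $n \geq 3$ and suppose the $n$-windows of $a$ are Lorentzian. Suppose also
that $a_{k+1} / a_k \to \lambda \geq 1$ and, if $\lambda > 1$, that
$a_{k+1} - \lambda a_k$ is bounded. Then, for all non-negative integers $k_i$,
\begin{enumerate}
\item the matrix $(a_{k_i + k_j})_{i,j=1}^n$ is Lorentzian, and
\item the matrix $(a_{k_i + k_j + 1} - a_{k_i + k_j})_{i,j=1}^{n-1}$ is positive
semidefinite.
\end{enumerate}
\end{proposition}

\begin{proof}
The ratios $a_{k+1} / a_k$ are non-increasing, so $a$ is non-decreasing. For
$\epsilon \in (0, a_0)$, the sequence $a^\epsilon := a - \epsilon b$ is
positive and satisfies the same two hypotheses at infinity. It suffices to
prove both claims for $a^\epsilon$, for a set of $\epsilon$ accumulating at
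zero.

\step{1}{For $m \leq n$, every $m \times m$ minor of $(a^\epsilon_{i+j})$ is
non-zero with sign $(-1)^{m-1}$.}

An $m$-window of $a$ has at most one positive eigenvalue, and we have
subtracted a positive definite matrix from it. The result has at least $m - 1$
negative eigenvalues, and it has a positive one because its diagonal is
positive. Lemma~\ref{Lfekete} now applies. The signs of the leading principal
minors give (1).

\step{2}{Let $u_k := a^\epsilon_{k+1} - \lambda a^\epsilon_k$. For all but
countably many $\epsilon$, the $(n-1)$-windows of $u$ are positive definite.}

Let $m \leq n - 1$, and take the minor with rows $k, \ldots, k + m$ and columns
$0, \ldots, m - 1, N$. Dividing the last column by $a^\epsilon_{k+N}$ and
letting $N \to \infty$ replaces it with $(1, \lambda, \ldots, \lambda^m)^T$.
From each row but the first, subtract $\lambda$ times its predecessor, and
expand along the last column. The result is
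$(-1)^m \det (u_{k+i+j})_{i,j=0}^{m-1}$, so this last determinant is
non-negative, by Step~1. Since
\[
u_k = a_{k+1} - \lambda a_k + \epsilon \int_0^1 t^k (\lambda - t) \rd t,
\]
the determinant is a non-zero polynomial in $\epsilon$. Outside a countable set
of $\epsilon$, all these determinants are therefore positive.

If $\lambda = 1$, then (2) follows from Lemma~\ref{Lwindows}(1). From now on we
assume that $\lambda > 1$, and fix such an $\epsilon$.

\step{3}{The $(n-1)$-windows of $(a^\epsilon_{k+1} - a^\epsilon_k)$ are positive
definite.}

Fix $k$, let $L(z^j) := a^\epsilon_{k+j}$ and let
$U(p) := L( (z - \lambda) p )$. By Step~2, the form $U(p^2)$ is positive
definite on $\cP_{n-2}$. As $u$ is bounded, Lemma~\ref{Lwindows}(2) gives that
\begin{equation}\label{Eu}
U\bigl( (1 - z) r^2 \bigr) \geq 0 \qquad \text{for all } r \in \cP_{n-3}.
\end{equation}
Choose a basis $p_1, \ldots, p_{n-1}$ of $\cP_{n-2}$ such that
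$U(p_i p_j) = \delta_{ij}$ and $L(p_i p_j) = \kappa_i \delta_{ij}$. By Step~1,
we may assume that $\kappa_1 > 0$ and $\kappa_i < 0$ for $i \geq 2$. With
$\theta_i := \lambda + 1 / \kappa_i$, we have
\begin{equation}\label{Eorth}
L\bigl( (z - \theta_i) p_i q \bigr) = 0 \qquad \text{for all } q \in \cP_{n-2},
\end{equation}
and $\theta_i < \lambda < \theta_1$ for $i \geq 2$.

The form $L(pq)$ is non-degenerate on $\cP_{n-2}$, so the orthogonal complement
of this space in $\cP_{n-1}$ is a line. Hence the polynomials
$(z - \theta_i) p_i$ are proportional. For $i \geq 2$, it follows that
$p_i = (z - \theta_1) r$ for some non-zero $r \in \cP_{n-3}$. Taking
$q = (z - \lambda) r$ in (\ref{Eorth}) gives
\begin{align*}
0 &= U\bigl( (z - \theta_i)(z - \theta_1) r^2 \bigr) \\
&= U\bigl( (1 - z)^2 r^2 \bigr) +
(\theta_i + \theta_1 - 2) \, U\bigl( (1 - z) r^2 \bigr) +
(\theta_i - 1)(\theta_1 - 1) \, U(r^2).
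\end{align*}
The first term on the right is positive. If $\theta_i \geq 1$, then the other
two are non-negative, by (\ref{Eu}). Thus $\theta_i < 1$ for all $i \geq 2$.

By (\ref{Eorth}), we have
$L( (z - 1) p_i p_j ) = (\theta_i - 1) \kappa_i \delta_{ij}$, and every number
$(\theta_i - 1) \kappa_i$ is positive. This proves the claim, and (2) follows
from Lemma~\ref{Lwindows}(1).
\end{proof}

\section{Comparison with matrices of rank one}\label{Scompare}

We now adapt the Schur-complement induction of FitzGerald and Horn \cite{FH} to
Lorentzian signature. Over the quaternions, we need a substitute for the Schur
product theorem. The next lemma provides one; it is a multilinear form of the
rank-two expansion of Faraut and Kor\'anyi \cite{FK}. We write
$(\nu)_m := \nu (\nu + 1) \cdots (\nu + m - 1)$.

\begin{lemma}\label{Lmulti}
Let $m \geq 1$ and let $P^{(1)}, \ldots, P^{(m)}$ be positive semidefinite
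matrices over $\F$, all of the same size. Define the real matrix $\Pi(\tau)$ by
\[
\Pi(\tau)_{ij} :=
\frac{\partial^m}{\partial t_1 \cdots \partial t_m} \bigg|_{t = 0} \,
\Bigl| 1 - \sum_{k=1}^m t_k p^{(k)}_{ij} \Bigr|^{-\tau}.
\]
There are real positive semidefinite matrices $M_0, \ldots, M_{m-1}$ such that
\[
\Pi(\tau) = \tau \sum_{r=0}^{m-1} (\tau - d + 2)^r M_r
\qquad \text{for all } \tau \in \R.
\]
\end{lemma}

\begin{proof}
It suffices to find Hermitian $M_r \succeq 0$, as we may then take real parts.
If $\F = \R$, then $\Pi(\tau) = (\tau)_m \, P^{(1)} \circ \cdots \circ P^{(m)}$
and the claim is clear.

Let $\nu := \tau / 2$. If $\F = \C$, then
$|1 - p|^{-\tau} = (1 - p)^{-\nu} (1 - \overline{p})^{-\nu}$. Hence $\Pi(\tau)$
is the sum, over $S \subseteq \{ 1, \ldots, m \}$, of
$(\nu)_{|S|} (\nu)_{m - |S|}$ times the Schur product of the matrices $P^{(k)}$
with $k \in S$ and $\overline{P^{(k)}}$ with $k \notin S$. Each scalar factor
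is $\nu$ times a polynomial in $\nu$ with non-negative coefficients, as
required.

If $\F = \HH$, we represent a quaternion $p$ by a $2 \times 2$ complex matrix
$Q$ in the usual way. For small $p$,
\[
|1 - p|^{-\tau} = \det(\Id_2 - Q)^{-\nu} =
\exp\Bigl( \nu \sum_{r \geq 1} \frac{\tr Q^r}{r} \Bigr).
\]
Extracting the multilinear term and assembling cycles into permutations gives
\[
\Pi(\tau)_{ij} =
\tr\bigl( Z \, ( Q^{(1)}_{ij} \otimes \cdots \otimes Q^{(m)}_{ij} ) \bigr),
\qquad \text{where } Z := \sum_{\pi \in S_m} \nu^{c(\pi)} \pi
\]
acts on $(\C^2)^{\otimes m}$ and $c(\pi)$ is the number of cycles of $\pi$. By
a theorem of Jucys \cite{Jucys}, the central element $Z$ acts in an irreducible
representation of $S_m$ as the product of $\nu + j - i$ over the cells $(i,j)$
of its Young diagram. Only diagrams with at most two rows occur here, so
\[
Z = \sum_{m_1 + m_2 = m, \ m_1 \geq m_2 \geq 0}
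(\nu)_{m_1} (\nu - 1)_{m_2} \, E_{m_1,m_2}
\]
for some orthogonal projections $E_{m_1,m_2}$. Each scalar factor is $\nu$
times a polynomial in $\nu - 1$ with non-negative coefficients. Finally, we can
write $Q^{(k)}_{ij} = V^{(k)}_i ( V^{(k)}_j )^*$, because $P^{(k)} \succeq 0$.
For any orthogonal projection $E$, the matrix with entries
$\tr( E \bigotimes_k Q^{(k)}_{ij} )$ is then the Gram matrix of the operators
$E \bigotimes_k V^{(k)}_i$, so is positive semidefinite.
\end{proof}

\begin{proposition}\label{Pcompare}
Let $n \geq 2$, let $f : I \to \R$ be smooth, and set
$\gamma(s) := e^{(d-2)s} g'(s)$. Suppose $(-1)^r \gamma^{(r)}$ is positive of
order $n - 1 - r$ whenever $0 \leq r \leq n - 2$. For any $A \in \cL_n(\F)$,
the vector with entries $v_i := |a_{in}| / \sqrt{a_{nn}}$ lies in $I^n$ and
\[
f[\,|A|\,] \preceq f[ v v^T ].
\]
\end{proposition}

\begin{proof}
Let $F(w) := f(|w|)$, a smooth function on $\{ w \in \F : |w| > 1 \}$. Given
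$A \in \cL_N(\F)$ and $N \times N$ positive semidefinite matrices
$P^{(1)}, \ldots, P^{(m)}$ over $\F$, let $T_m[A]$ be the real symmetric matrix
with entries
\[
(-1)^{m-1} D^m F(a_{ij}) \bigl( p^{(1)}_{ij}, \ldots, p^{(m)}_{ij} \bigr),
\]
where $D^m F$ is the $m$th real derivative. We claim that $T_m[A] \succeq 0$
whenever $m \geq 1$ and $N = n - m \geq 1$.

\step{1}{The claim holds if $A = \zeta \zeta^*$ has rank one.}

Let $s_i := \log |\zeta_i| > 0$ and
$\widetilde{p}^{(k)}_{ij} :=
\zeta_i^{-1} p^{(k)}_{ij} \overline{\zeta_j}^{\,-1}$. The matrices
$\widetilde{P}^{(k)}$ are positive semidefinite, and
\[
F\Bigl( \zeta_i \overline{\zeta_j} - \sum_k t_k p^{(k)}_{ij} \Bigr) =
g\Bigl( s_i + s_j + \log \Bigl| 1 - \sum_k t_k \widetilde{p}^{(k)}_{ij} \Bigr|
\Bigr).
\]
By the chain rule, the mixed derivative of the right-hand side at $t = 0$ is a
linear combination of the derivatives of $g$ at $s_i + s_j$, with coefficients
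independent of $g$. Testing with $g(s) = e^{-\tau s}$ shows that it equals
$( \Pi(-\mathrm{d}/\mathrm{d}s)_{ij} \, g )(s_i + s_j)$, where $\Pi$ is formed
from the matrices $\widetilde{P}^{(k)}$. Hence Lemma~\ref{Lmulti} gives that
\[
T_m[\zeta \zeta^*] = \sum_{r=0}^{m-1} M_r \circ
\Bigl( e^{-(d-2)(s_i + s_j)} (-1)^r \gamma^{(r)}(s_i + s_j) \Bigr)_{i,j=1}^N.
\]
As $n - 1 - r \geq N$, every term is positive semidefinite.

\step{2}{Completing the proof.}

Given $A \in \cL_N(\F)$, let $\zeta_i := a_{iN} / \sqrt{a_{NN}}$ and
$P := \zeta \zeta^* - A$. The last row and column of $P$ vanish. The rest of
$P$ is the negative of a Schur complement of $A$, so $P \succeq 0$. For
$t \in [0,1]$, the matrix $A_t := \zeta \zeta^* - t P$ has at most one positive
eigenvalue and diagonal entries in $I$, so it lies in $\cL_N(\F)$. Taking
$P^{(m+1)} := P$, we have
\[
T_m[A] = T_m[\zeta \zeta^*] + \int_0^1 T_{m+1}[A_t] \rd t,
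\]
and the integrand vanishes in its last row and column. The claim now follows
from Step~1, by induction on $N$.

In the same way, if $A \in \cL_n(\F)$ and $P^{(1)} := P$, then
$F[\zeta \zeta^*] - F[A] = \int_0^1 T_1[A_t] \rd t$. The integrand is supported
in the leading $(n-1) \times (n-1)$ block, so is positive semidefinite.
\end{proof}

\section{Preservers in fixed dimension}\label{Sfixed}

The growth laws come from the Laplacian on $\F$, by way of the following test
vector. Let $\omega_1, \ldots, \omega_{d+1}$ be the vertices of a regular
simplex inscribed in the unit sphere of $\F$, and let
\[
(S_\epsilon f)(x) := \frac{1}{(d+1)^2} \sum_{i,j=1}^{d+1}
f\bigl( | x - \epsilon \omega_i \overline{\omega_j} | \bigr)
\qquad (0 < \epsilon < x - 1).
\]
For each $j$, the points $\omega_i \overline{\omega_j}$ again form a regular
simplex, which has mean zero and covariance $\Id_d / d$. Hence, if $f$ is
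smooth,
\begin{equation}\label{Elaplace}
(S_\epsilon f)(x) = f(x) + \frac{\epsilon^2}{2d}
\Bigl( f''(x) + \frac{d-1}{x} f'(x) \Bigr) + o(\epsilon^2).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{TA}]
Clearly (1) implies (2). We deduce (3) from (2) in the first three steps. The
Hankel condition is immediate, as $(x r^{i+j})$ has rank one, so only the
growth law is at issue.

\step{1}{The function $g$ is non-decreasing and $\log g$ is concave.}

For $1 < x \leq y$, apply $f$ to the matrices
\[
\begin{bmatrix} x & y \\ y & x \end{bmatrix} \qquad \text{and} \qquad
\begin{bmatrix} x & \sqrt{xy} \\ \sqrt{xy} & y \end{bmatrix}.
\]
The images have non-positive determinant, which gives the claim. It follows
that $\alpha := \lim_{s \to \infty} s^{-1} \log g(s)$ exists in $[0,\infty)$,
and that $e^{-\alpha s} g(s)$ is non-decreasing.

\step{2}{The function $f$ is a concave function of $x$, of $\log x$ or of
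$-x^{-2}$, according as $\F$ is $\R$, $\C$ or $\HH$.}

Let $\omega := (0, \omega_1, \ldots, \omega_{d+1})^T$. The matrix
$x J_{d+2} - \epsilon \omega \omega^*$ has rank two and lies in
$\cL_{d+2}(\F)$, and $d + 2 \leq n$. Compress its image to the span of the
first basis vector and the average of the others. This shows that
\[
\begin{bmatrix} f(x) & f(x) \\ f(x) & (S_\epsilon f)(x) \end{bmatrix}
\]
has at most one positive eigenvalue, whence $(S_\epsilon f)(x) \leq f(x)$. This
inequality is linear in $f$, so it holds for $f_\delta$ too. By
(\ref{Elaplace}), the function $x^{d-1} f_\delta'(x)$ is non-increasing. This
is the claim for $f_\delta$, and we let $\delta \to 0^+$.

As $f$ is positive and non-decreasing, we conclude that $f$ is $\F$-tempered
when $\F$ is $\C$ or $\HH$, and that $\alpha \leq 1$ when $\F = \R$.

\step{3}{If $\F = \R$ and $\alpha > 0$, then $f(x) = c x^\alpha + O(1)$ for
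some $c > 0$.}

We use the block construction of \cite[Section~2]{BGKP-neg}. For $k \geq 1$,
let $B := ( e^{k+i+j} )_{i,j=0}^1$. The matrix
$\begin{bmatrix} B & eB \\ eB & B \end{bmatrix}$ has rank two and lies in
$\cL_4(\R)$. Its image is congruent to
\[
\bigl( f[B] + f[eB] \bigr) \oplus \bigl( f[B] - f[eB] \bigr).
\]
The first summand has a positive eigenvalue, so $f[eB] - f[B] \succeq 0$. Thus
the $2$-windows of $c_k := g(k+1) - g(k)$ are positive semidefinite.

Let $\lambda := e^\alpha$. The sequence $\lambda^{-k} c_k$ is subexponential,
so $c_{k+1} \leq \lambda c_k$, by Lemma~\ref{Lwindows}(2). Equivalently,
\begin{equation}\label{Edecrease}
u_k := g(k+1) - \lambda g(k) \quad \text{is non-increasing},
\end{equation}
and $u_k \geq 0$ by Step~1. So far we have not used that $\alpha > 0$. When
this holds, $\lambda^{-k} g(k)$ increases to a finite limit $c$, and
\[
c - \lambda^{-k} g(k) = \sum_{j \geq k} \lambda^{-j-1} u_j = O(\lambda^{-k}).
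\]
Since $e^{-\alpha s} g(s)$ is monotone, the claim follows.

\medskip

Next we assume (3) and deduce (1). Here it is enough that $n \geq 3$.

\step{4}{The matrix $f[v v^T]$ is Lorentzian for all $v \in I^n$, and
$g_\delta'$ is positive of order $n - 1$.}

The Hankel condition shows that $\log g$ is midpoint concave, and the growth
law shows that it is bounded on some interval. Hence $\log g$ is concave, and
$g(s + h) / g(s) \to e^{\alpha h}$ as $s \to \infty$. Here $\alpha = 0$ unless
$f(x) = c x^\alpha + O(1)$ with $\alpha > 0$, and in that case
$g(s + h) - e^{\alpha h} g(s)$ is bounded as $s \to \infty$. Thus
Proposition~\ref{Pkey} applies to $a_k = g(s + kh)$, for all positive $s$
and~$h$.

Its first conclusion gives the first claim, by continuity. Its second
conclusion is preserved by averaging over $s$, so holds with $g_\delta$ in
place of $g$. We now divide by $h$ and let $h \to 0^+$, as in the proof of
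Corollary~\ref{Cderiv}.

\step{5}{Statement \textup{(1)} holds.}

For $j \geq 1$ and any constant $c$, we have
$g_\delta^{(j)}(s) = (-1)^j \int ( g(s+t) - c ) \eta_\delta^{(j)}(t) \rd t$. In
each of the three cases, the growth law therefore shows that
$\gamma(s) := e^{(d-2)s} g_\delta'(s)$ and all its derivatives are
subexponential. By Step~4 and repeated use of Corollary~\ref{Cderiv}, the
function $f_\delta$ satisfies the hypothesis of Proposition~\ref{Pcompare}.
Letting $\delta \to 0^+$ in its conclusion gives that
$f[\,|A|\,] \preceq f[v v^T]$. By Step~4, the matrix $f[\,|A|\,]$ has at most
one positive eigenvalue. It has positive entries, so is Lorentzian.

\step{6}{If $f \in C^{2n-2}(I)$, then \textup{(3)} and \textup{(4)} are
equivalent.}

Let $\Delta_h$ be the forward difference with step $h$. For $m \leq n$, the
matrix $( g(s + (i+j)h) )_{i,j=0}^{m-1}$ is congruent to
$( h^{-i-j} \Delta_h^{i+j} g(s) )_{i,j=0}^{m-1}$, which converges to
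$H_m(e^s)$, locally uniformly in $s$, as $h \to 0^+$. Hence (3) implies (4).

Conversely, assume (4), fix positive $s$ and $h$, and let
$K := [ s, s + (2n-2)h ]$. Take $\epsilon > 0$ so small that
$\widetilde{g}(t) := g(t) - \epsilon / t$ is positive on $K$. The Hankel
matrices of derivatives of $1/t$ are positive definite. As in Step~1 of
Proposition~\ref{Pkey}, it follows that
$(-1)^{m-1} \det ( \widetilde{g}^{(i+j)} )_{i,j=0}^{m-1} > 0$ on $K$ for all
$m \leq n$. Thus, when $N$ is large, the matrix
\[
\bigl( \widetilde{g}( s + (i+j) h / N ) \bigr)_{i,j=0}^{(n-1)N}
\]
satisfies the hypothesis of Lemma~\ref{Lfekete} with $\epsilon_m = (-1)^{m-1}$.
Its principal submatrix indexed by the multiples of $N$ is therefore
Lorentzian, and we let $\epsilon \to 0^+$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cthreshold}]
The function $f$ is $\R$-tempered. Write $f(x) = \sum_j m_j$, where
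$m_j = \pm c_j x^{\lambda_j}$. Then $H_n(x)$ is the matrix of the form
$p \mapsto \sum_j m_j p(\lambda_j)^2$ on $\cP_{n-1}$. This is the restriction
of $\sum_j m_j y_j^2$, which has two positive and $n - 1$ negative squares, to
the hyperplane
\[
\sum_{j=0}^n y_j \prod_{i \neq j} (\lambda_j - \lambda_i)^{-1} = 0.
\]
The restriction has only one positive square exactly when the form is
non-negative on the orthogonal complement of the hyperplane, that is, when
$\sum_j w_j / m_j \geq 0$. The matrix $H_{n+1}(x)$ has two positive
eigenvalues. Both claims now follow from Theorem~\ref{TA}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Chalf}]
The stated powers are preservers, by Theorem~\ref{TA} and scaling. Conversely,
Steps~1 to~3 above now apply with $g$ defined on all of $\R$. In particular,
$\alpha \in [0,1]$ and (\ref{Edecrease}) holds for $k \in \Z$. As
$0 \leq u_k \leq g(k+1) - g(k) \to 0$ when $k \to -\infty$, the sequence $u$
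vanishes. Hence the monotone function $e^{-\alpha s} g(s)$ is constant.
\end{proof}

\begin{remark}\label{Rthree}
The bound $n \geq 4$ is sharp for $\F = \R$. A symmetric $3 \times 3$ matrix
with positive entries is Lorentzian exactly when
$a_{ij} / \sqrt{a_{ii} a_{jj}} = \cosh \delta_{ij}$ for some
$\delta_{ij} \geq 0$ which satisfy the triangle inequalities. Given two such
systems $\delta'$ and $\delta''$, let
$\cosh^2 \delta = \cosh \delta' \cosh \delta''$, and write $t$, $t'$ and $t''$
for the hyperbolic tangents. Then $2 t^2 \geq t'^2 + t''^2$, so
\[
\frac{\cosh \delta_{13}}{\cosh \delta_{12} \cosh \delta_{23}} \leq
\sqrt{ (1 + t'_{12} t'_{23}) (1 + t''_{12} t''_{23}) } \leq 1 + t_{12} t_{23}.
\]
This is the triangle inequality for $\delta$. Hence the preservers in size
three are closed under geometric means. They include $x$ and $1 + \log x$, and
so $\sqrt{x (1 + \log x)}$, which is not $\R$-tempered.
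\end{remark}

\section{Transforms with several positive eigenvalues}\label{Sindex}

When the size is unrestricted, a bound on the inertia can be exchanged for a
linear condition. We do this with a version of the replication trick from
\cite{BGKP-neg}. A function $F$ on $\{ w \in \F : |w| > 1 \}$ is
\emph{monotone} if $F[B] - F[B - P] \succeq 0$ whenever $P \succeq 0$ and both
$B$ and $B - P$ lie in $\cL_n(\F)$, for any $n$.

\begin{lemma}\label{Lrep}
If $F[A]$ is Hermitian and has at most $l$ positive eigenvalues, for all $n$
and all $A \in \cL_n(\F)$, then $F$ is monotone.
\end{lemma}

\begin{proof}
The matrix $A := B \otimes J_{l+2} - P \otimes \Id_{l+2}$ lies in
$\cL_{n(l+2)}(\F)$, and
\[
F[A] = F[B] \otimes J_{l+2} - \bigl( F[B] - F[B - P] \bigr) \otimes \Id_{l+2}.
\]
Diagonalizing $J_{l+2}$ shows that $F[A]$ has $l + 1$ copies of
$F[B - P] - F[B]$ as direct summands. This matrix can thus have no positive
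eigenvalue.
\end{proof}

We also need the following observation. Suppose
$\gamma(s) = \int e^{-\sigma s} \rd\rho(\sigma)$ converges absolutely for
$s > 0$, where $\rho$ is a signed measure on $[0,\infty)$. At the points
$s_i = i + 1/2$, the kernel $\gamma(s + t)$ gives the quadratic form
\begin{equation}\label{Eform}
p \mapsto \int p(e^{-\sigma})^2 e^{-\sigma} \rd\rho(\sigma)
\end{equation}
on polynomials. By the Weierstrass theorem, the numbers of positive and
negative squares are unchanged if $p$ ranges over all continuous functions on
$[0,1]$. In particular, if $\gamma$ is positive of every order, then
$\rho \geq 0$.

\begin{proposition}\label{Pmono}
Let $f : I \to \R$. If $w \mapsto f(|w|)$ is monotone, then $f$ is smooth and
$f'(x) = \int x^{-\sigma} \rd\mu(\sigma)$ for a non-negative measure $\mu$ on
$[d - 1, \infty)$. For $\F = \R$, only matrices with positive entries are
needed in the hypothesis.
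\end{proposition}

\begin{proof}
Matrices of size one show that $f$ is non-decreasing. Taking
\begin{equation}\label{Etwo}
B = \begin{bmatrix} x & y \\ y & x \end{bmatrix} \qquad \text{and} \qquad
P = \epsilon J_2,
\end{equation}
with $y = x + \epsilon$, shows that $f$ is concave. Hence $g(s) = O(e^s)$.

Taking $B = e^h v v^T$ and $B - P = v v^T$ shows that $g(\cdot + h) - g$ is
positive of every order. The same is then true of $g_\delta'$. By
Corollary~\ref{Cderiv}, the function
$s \mapsto e^{-s} g_\delta'(s) = f_\delta'(e^s)$ is completely monotone. These
functions are locally uniformly bounded as $\delta \to 0^+$, by concavity, and
so are their derivatives of each order, by complete monotonicity. It follows
that $f$ is smooth and $f'(e^s)$ is completely monotone. Bernstein's theorem
\cite[Chapter~IV]{Widder} gives the representation, with $\mu$ on $[0,\infty)$.

Finally, let $\omega := (\omega_1, \ldots, \omega_{d+1})^T$ and take
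$B = v v^T \otimes J_{d+1}$ and $P = \epsilon J_n \otimes \omega \omega^*$.
Averaging over the second tensor factor gives that
$(f - S_\epsilon f)[v v^T] \succeq 0$. By (\ref{Elaplace}), the function
\[
s \mapsto \int (\sigma - d + 1) e^{-(\sigma + 1)s} \rd\mu(\sigma)
\]
is positive of every order. Hence $\mu$ vanishes on $[0, d - 1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TB}]
Assume (2). Then $e^{(d-2)s} g'(s)$ is the Laplace transform of a non-negative
measure on $[0,\infty)$, so Proposition~\ref{Pcompare} applies in every size.
It is therefore enough to bound the number of positive squares of $g(s + t)$.
The powers contribute at most $r$. Let $g_0(s) := f_0(e^s)$. If
$\sum_i c_i = 0$, then
\[
\sum_{i,j} c_i c_j g_0(s_i + s_j) = - \int_{(1,\infty)}
\Bigl( \sum_i c_i e^{(1 - \sigma) s_i} \Bigr)^2
\frac{\mathrm{d}\mu(\sigma)}{\sigma - 1} \leq 0,
\]
so $g_0$ contributes at most one. If $f_0(\infty) \leq 0$, then
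$g_0(s) = f_0(\infty) - \int_s^\infty g_0'$ contributes none. This gives (1).

Conversely, assume (1). By Lemma~\ref{Lrep} and Proposition~\ref{Pmono}, we
have $f'(x) = \int x^{-\sigma} \rd\mu(\sigma)$, with $\mu$ on
$[d - 1, \infty)$. The kernel given by the second difference
\[
\Delta_1^2 g(s) = e^s \int \frac{(e^{1 - \sigma} - 1)^2}{1 - \sigma} \,
e^{-\sigma s} \rd\mu(\sigma)
\]
is a compression of $g(s + t)$, so has at most $l$ positive squares. The weight
is positive on $[0,1)$. Using functions with disjoint supports in
(\ref{Eform}), we see that at most $l$ points of the support of $\mu$ lie in
$[0,1)$. These give the powers $b_i x^{\alpha_i}$. Thus (a) and (b) hold, and
$r \leq l$.

It remains to find $r + 1$ positive squares when $f_0(\infty) > 0$. As $g_0'$
is non-negative and non-increasing, we have $g_0(s) = O(s)$ and
$g_0(s + j) / g_0(s) \to 1$ for each $j$. Hence, as $s \to \infty$, the matrix
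$( g(s + i + j) )_{i,j=0}^r$ gives the form
\[
\sum_{i=1}^r b_i e^{\alpha_i s} p(e^{\alpha_i})^2 +
g_0(s) \bigl( p(1)^2 + o(1) \| p \|^2 \bigr) \qquad (p \in \cP_r).
\]
Since $b_i e^{\alpha_i s} \geq g_0(s) > 0$ for large $s$, this is eventually
positive definite.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cspace}]
Suppose the kernel has at most $l$ positive squares. If $B \in \cL_n(\F)$, then
\[
A := B \otimes J_M - \diag(b_{ii} - 1) \otimes \Id_M
\]
has unit diagonal and one positive eigenvalue, so is the Gram matrix of points
in hyperbolic space. (This blow-up is taken from \cite{BGKP-lob}.) The matrix
$f[\,|A|\,]$ is congruent to the direct sum of $f[\,|B|\,] - M^{-1} D$ and
$M - 1$ copies of $-D$, where $D := \diag( f(b_{ii}) - f(1) )$. Letting
$M \to \infty$ shows that $D \succeq 0$ and that Theorem~\ref{TB}(1) holds.

Conversely, let $A$ be the Gram matrix of distinct points. As
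$\epsilon \to 0^+$, the matrix $f[ (1 + \epsilon) |A| ]$ tends to
$f[\,|A|\,] + ( f(1^+) - f(1) ) \Id$, which dominates $f[\,|A|\,]$. The result
now follows from Theorem~\ref{TB}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thigher}]
That (2) implies (1) is clear, since adding a rank-one matrix creates at most
one positive eigenvalue, and none if the matrix added is negative semidefinite.

Assume (1), and let $B$ and $P$ be as in (\ref{Etwo}), now with arbitrary $x$,
$y > 1 + \epsilon$. The matrix $B \otimes J_{l+2} - P \otimes \Id_{l+2}$ has at
most two positive eigenvalues, so $f[B] - f[B - P] \succeq 0$, as in
Lemma~\ref{Lrep}. Thus
\[
f(x) - f(x - \epsilon) \geq | f(y) - f(y - \epsilon) |
\qquad \text{for all } x, y > 1 + \epsilon.
\]
It follows that $f(x) \equiv c_0 + c_1 x$, with $c_1 \geq 0$. If $c_1 > 0$,
choose $v_1 \in I^{k+1}$ and small vectors $v_2, \ldots, v_k$ which, together
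with the vector of ones, form a basis of $\R^{k+1}$. By Sylvester's law of
inertia, $f[ \sum_i v_i v_i^T ]$ has $k + \bone_{c_0 > 0}$ positive
eigenvalues.
\end{proof}

\section{Transforms of complex Hermitian matrices}\label{Scomplex}

The monotonicity condition is linear and respects rotations. We may therefore
treat one Fourier mode at a time.

\begin{proof}[Proof of Theorem~\ref{TC}]
Assume (2), and write $A = \zeta \zeta^* - P$ as in
Proposition~\ref{Pcompare}. Then $|p_{ij}| < |\zeta_i \zeta_j|$, so expanding
in a geometric series shows that $(1 / a_{ij}) \succeq 0$. Also
$( |a_{ij}|^{-t} ) \succeq 0$ for $t \geq 0$, by Theorem~\ref{TB} with $l = 0$.
When $\tau \geq |m|$, the function $(z / |z|)^m |z|^{-\tau}$ is the product of
$|z|^{|m| - \tau}$ with a power of $1 / z$ or $1 / \overline{z}$. By the Schur
product theorem, the series in (2) thus contributes a negative semidefinite
matrix. Now (1) follows from Theorem~\ref{TB}, applied to $f_0$.

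Conversely, assume (1). Then $f(\overline{z}) = \overline{f(z)}$, and $f$ is
monotone by Lemma~\ref{Lrep}.

\step{1}{The function $f$ is continuous, and each of its Fourier modes is
monotone.}

The restriction of $f$ to $I$ is smooth, by Proposition~\ref{Pmono} with
$\F = \R$. If $1 < x - |p| \leq x \leq |z|$, then taking
\[
B = \begin{bmatrix} x & z \\ \overline{z} & x \end{bmatrix}
\qquad \text{and} \qquad
P = \begin{bmatrix} |p| & p \\ \overline{p} & |p| \end{bmatrix}
\]
shows that $| f(z) - f(z - p) | \leq f(x) - f(x - |p|)$. Hence $f$ is
continuous, and we may define real functions $f_m$ on $I$ by
\[
F_m(z) := \frac{1}{2\pi} \int_0^{2\pi} f(z e^{i\theta}) e^{-im\theta}
\rd\theta = f_m(|z|) \Bigl( \frac{z}{|z|} \Bigr)^m.
\]
Let $w$ be the vector of $N$th roots of unity. Apply monotonicity to
$B \otimes w w^*$ and $P \otimes w w^*$, compress the second factor to the
vector $(w_j^m)_j$, and let $N \to \infty$. This shows that $F_m$ is monotone.
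By Proposition~\ref{Pmono}, each $f_m$ is smooth and $f_0$ has the required
form.

\step{2}{If $m \neq 0$, then
$f_m(x) = b_m x - \int_{[|m|,\infty)} x^{-\tau} \rd\rho_m(\tau)$, where $b_m$
and $\rho_m$ are non-negative, and $b_m = 0$ unless $|m| = 1$.}

Let $w := (1, i)^T$, which is orthogonal to $\overline{w}$. Applying
monotonicity to $B \otimes J_2$ and $\epsilon J_n \otimes w w^*$, and letting
$\epsilon \to 0^+$, gives that
\[
(\partial_z F_m)[B] \otimes w w^* +
(\partial_{\overline{z}} F_m)[B] \otimes \overline{w} \, \overline{w}^*
\succeq 0.
\]
Hence each of the two derivatives sends $\cL_n(\C)$ to positive semidefinite
matrices. On $I$, they equal $\frac{1}{2} ( f_m' \pm m f_m / x )$. By
Theorem~\ref{TB} with $\F = \R$ and $l = 0$, there are non-negative measures
$\nu_\pm$ on $[-1,\infty)$ such that
\[
x f_m'(x) \pm m f_m(x) = \int x^{-\tau} \rd\nu_\pm(\tau).
\]
Thus $f_m(x) = \int x^{-\tau} \rd\rho(\tau)$ with
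$\rho := (\nu_+ - \nu_-) / 2m$. The uniqueness of Laplace transforms now gives
that $(\pm m - \tau) \rho = \nu_\pm \geq 0$. It follows that $\rho$ vanishes
where $|\tau| < |m|$, is non-positive where $\tau \geq |m|$, and is
non-negative where $\tau \leq -|m|$. The last case arises only if $|m| = 1$ and
$\tau = -1$.

\step{3}{Concluding the proof.}

For fixed $x$, the continuous function $\theta \mapsto f(x e^{i\theta})$ has
non-positive Fourier coefficients when $|m| \geq 2$. By Fej\'er's theorem, its
Fourier series converges absolutely. This gives the representation.

Now fix $x$ so large that $f_{\pm 1}(x) > 0$ if $b_{\pm 1} > 0$, and
$f_0(x) > 0$ if $f_0(\infty) > 0$. With $w$ as in Step~1, the matrix
$f[ x w w^* ]$ is circulant, with eigenvalues
$N \sum_{j \in \Z} f_{m + jN}(x)$. When $N$ is large, at least
$\bone_{b_1 > 0} + \bone_{b_{-1} > 0} + \bone_{f_0(\infty) > 0}$ of these are
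positive, so this number is at most~$l$.
\end{proof}

\end{document}
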